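\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\AA{{\cal A}}\def\DD{{\cal D}}\def\HH{{\cal H}}\def\LL{{\cal L}}
\def\MM{{\cal M}}\def\RR{{\cal R}}\def\VV{{\cal V}}
\def\Sy{{\mathfrak S}}\def\nil{{\mathfrak n}}
\def\hom{{\rm hom}}\def\e{{\rm e}}\def\T{{\sf T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The growth of connection ranks without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Lov\'asz and Szegedy classified the growth rates of the connection
ranks of multiplicative, reflection positive graph parameters. We
remove the positivity hypothesis, and classify the growth rates up to
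that of the Bell numbers. The ranks grow exponentially if and only if
the parameter is the partition function of a finite dimensional
commutative superalgebra. Otherwise the $n$-th rank is either
$(c+o(1))^n n^{(1-1/k)n}$ for an integer $k\ge2$, or at least
$(n/(3\ln n))^n$ for large $n$. Every $k$ occurs, and the constant $3$
cannot be lowered below $\e$. In the reflection positive case we
determine the ranks exactly.
\end{abstract}

\section{Introduction}

To evaluate a graph parameter $f$ on a large graph, one may cut the
graph along $n$ nodes, summarize each side by a vector, and combine the
two vectors bilinearly. The least dimension in which this can be done
is the rank $r(f,n)$ of the {\it connection matrix} $M(f,n)$. The rows
and columns of this matrix are indexed by graphs with $n$ labeled
nodes, and an entry is the value of $f$ on two such graphs glued
together at these nodes. How can $r(f,n)$ grow, and what does its
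growth say about $f$?

\subsection{Reflection positive parameters}

Freedman, Lov\'asz and Schrijver \cite{FLS} proved that the
homomorphism functions of weighted graphs are the parameters whose
connection matrices are positive semidefinite and have exponentially
bounded rank. Lov\'asz \cite{L} computed these ranks. The main theorem
of Lov\'asz and Szegedy \cite{LS} describes all other possibilities. A
real parameter is {\it weakly reflection positive} if the submatrices
of the $M(f,n)$ indexed by graphs without unlabeled nodes are positive
semidefinite.

\begin{theorem}[\cite{LS}]\label{THM:LS}
Let $f$ be multiplicative and weakly reflection positive. Then either
$r(f,n)=\infty$ for all $n\ge2$, or $f=\hom(.,H)$ for a randomly
weighted graph $H$. In the latter case $r(f,n)^{1/n}$ converges if all
edgeweights are deterministic, and $r(f,n)^{1/n^2}$ tends to a limit
greater than $1$ otherwise.
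\end{theorem}

\subsection{Other parameters}

Without positivity, both the description of the models and the list of
growth rates fail. The number of perfect matchings has ranks $2^n$, but
it is not a homomorphism function, even with complex weights
\cite{FLS,CG}. The ranks of the chromatic polynomial at a non-integer
are the Bell numbers.

Positivity has been removed from the theorem of \cite{FLS} at the price
of stronger rank conditions. Schrijver \cite{S1} characterized complex
spin models, allowing a node to carry several labels. Cai and Govorov
\cite{CG} characterized homomorphism functions over any field by the
symmetric ranks of connection tensors of all orders. The closest
earlier result concerns cuts along edges. Extending a theorem of
Schrijver \cite{S2}, Whistler \cite{W} proved the conjecture of Regts
and Sevenster \cite{RS} that exponentially bounded edge-connection rank
characterizes the partition functions of edge-coloring models on super
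vector spaces. All these results concern exponential growth.

\subsection{Results and methods}

Our main result (Theorem \ref{THM:MAIN}) assumes only that $f$ is
multiplicative and does not vanish on all nonempty graphs. Then one of
the following happens:

\smallskip

--- $r(f,n)^{1/n}$ tends to an integer $q$, and $f$ is the partition
function of a commutative superalgebra of dimension $q$;

\smallskip

--- $r(f,n)^{1/n}\sim c\,n^{1-1/k}$ for an integer $k\ge2$, where $c$
belongs to an explicit discrete set;

\smallskip

--- $r(f,n)$ is at least the $n$-th Bell number, up to an exponential
factor.

\smallskip

The first alternative is the analogue of Whistler's theorem for cuts
along nodes. The list as a whole parallels the speeds of hereditary
graph properties (Balogh, Bollob\'as and Weinreich \cite{BBW}) and of
pattern classes of set partitions (Gunby and P\'alv\"olgyi \cite{GP}).
We also sharpen Theorem \ref{THM:LS} in its own setting, by an exact
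formula for the ranks (Theorem \ref{THM:EXACT}). Lov\'asz and Szegedy
expected that the formula of \cite{L} could be extended in this way.

Whistler's proof applies Deligne's theorem \cite{D} to a rigid tensor
category of moderate growth. In our setting there need not be an
identity morphism, and the growth need not be moderate. Instead, we
represent labeled graphs by multilinear forms on an infinite
dimensional super vector space, and show that they generate, together
with certain companions, a free algebra. The ranks are then governed by
the number of set partitions with prescribed block sizes.

Several ingredients come from elsewhere. That super vectors detect
equivariant prime ideals (Lemmas \ref{LEM:NIL} and \ref{LEM:PRIME}) is
an idea of Snowden \cite{Sn}. Lemma \ref{LEM:MONO} is a multilinear
version of the polynomiality theorem of Erman, Sam and Snowden
\cite{ESS}. Deducing semisimplicity from the vanishing of traces of
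nilpotent elements follows \cite{S2,W}, and the use of Schur functors
to express finite dimensionality follows \cite{D}.

\section{Preliminaries}

\subsection{Super vector spaces}

A {\it super vector space} is a $\mathbb Z_2$-graded vector space. We
use the usual rule that interchanging two odd objects produces a sign.
All subspaces are graded, all chosen elements are homogeneous, and
$\dim$ is the total dimension. We need two facts from super Schur--Weyl
duality in characteristic $0$ \cite{BR}.

\smallskip

(S1) If $L$ has even dimension $a$ and odd dimension $b$, then the
irreducible $\Sy_n$-module with partition $\lambda$ occurs in
$L^{\otimes n}$ if and only if $\lambda_{a+1}\le b$.

\smallskip

(S2) Let $W$ have countably infinite even and odd dimension, and let
$M_t$ be an $\Sy_t$-module for each $t$. The subspaces of
$\bigoplus_t M_t\otimes_{\Sy_t}W^{\otimes t}$ invariant under the
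matrix units of $\mathfrak{gl}(W)$ are those obtained by replacing each
$M_t$ by a submodule.

\begin{lemma}\label{LEM:TEST}
Let $L\ne0$ be a finite dimensional subspace of a super vector space
$Y$. There are $n\ge2$ and $\epsilon\in\Q[\Sy_n]$ such that $v\in Y$
lies in $L$ if and only if $\epsilon(L^{\otimes(n-1)}\otimes v)=0$.
\end{lemma}

\begin{proof}
With $a,b$ as in (S1), let $\lambda$ have $a+1$ rows of length $b+1$,
and let $\epsilon$ be its central idempotent. Then
$\epsilon L^{\otimes n}=0$. If $v\notin L$, then
$L^{\otimes(n-1)}\otimes v$ generates the $\Sy_n$-module induced from
$L^{\otimes(n-1)}$. This contains $\lambda$, because
$L^{\otimes(n-1)}$ contains $\lambda$ with its corner removed.
\end{proof}

\subsection{Graphs and partition functions}

A {\it graph} is a finite multigraph without loops. A {\it graph
parameter} is a complex valued isomorphism invariant of graphs. It is
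{\it multiplicative} if it takes the value $1$ on the empty graph and
takes disjoint unions to products.

An {\it algebra model} consists of a finite dimensional commutative
unital superalgebra $\AA$ over $\C$, an even linear map
$\tau:\AA\to\C$, and an even symmetric element
$\beta\in\AA\otimes\AA$. Its {\it partition function} is
\begin{equation}\label{EQ:MODEL}
f(F)=\tau^{\otimes V(F)}\Bigl(\prod_{ij\in E(F)}\beta_{ij}\Bigr),
\end{equation}
where $\beta_{ij}\in\AA^{\otimes V(F)}$ is $\beta$ placed in the
factors $i$ and $j$. Weighted graphs correspond to $\AA=\C^q$. Perfect
matchings are counted by $\AA=\C[x]/(x^2)$, $\tau(a+bx)=b$,
$\beta=1\otimes1+x\otimes x$. Applying $\tau$ at the unlabeled nodes
only, we factor $M(f,n)$ through $\AA^{\otimes n}$. Hence
\begin{equation}\label{EQ:EASY}
r(f,n)\le(\dim\AA)^n.
\end{equation}

A {\it randomly weighted graph} $H$ has nodeweights $\alpha_u>0$, and
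for every pair $u,v$ of nodes (possibly equal) a real random variable
$B_{uv}=B_{vu}$ with finite range. Put $\beta_m(u,v)={\sf E}(B_{uv}^m)$.
If $F_{ij}$ is the multiplicity of the edge $ij$ in $F$, then
\[
\hom(F,H)=\sum_{\varphi:V(F)\to V(H)}\ \prod_i\alpha_{\varphi(i)}
\prod_{i<j}\beta_{F_{ij}}(\varphi(i),\varphi(j)).
\]
Nodes $u\ne v$ are {\it twins} if $B_{uw}$ and $B_{vw}$ have the same
distribution for every $w$. Twins can be merged without changing
$\hom(.,H)$. An {\it automorphism} is a permutation of the nodes that
preserves the nodeweights and the distributions.

\subsection{Quantum graphs}

Let $S$ be a finite set. In an {\it $S$-labeled graph}, the elements of
$S$ label distinct nodes. The {\it product} of an $S$-labeled and a
$T$-labeled graph is obtained from their disjoint union by identifying
nodes with the same label. We write it as $x\otimes y$ if
$S\cap T=\emptyset$. The {\it contraction} $x\circ y$ is the product
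with the labels in $S\cap T$ removed.

Fix a multiplicative parameter $f$. Let $R_S$ be the space of complex
linear combinations of $S$-labeled graphs, modulo the radical of the
form $\langle x,y\rangle=f(xy)$. Then $\dim R_S=r(f,|S|)$ and
$R_\emptyset=\C$. By an {\it operation} we mean taking a product,
renaming labels, removing labels, or a composition of these. Operations
are well defined on the spaces $R_S$, since pairing the result with a
graph amounts to pairing any one argument with some other graph. Note
that $\langle x,y\rangle=x\circ y$ for $x,y\in R_S$. By
multiplicativity,
\begin{equation}\label{EQ:INJ}
R_S\otimes R_T\to R_{S\sqcup T}\quad\text{is injective.}
\end{equation}

\subsection{Multilinear forms}\label{SEC:FORMS}

Let $W$ be a complex super vector space and $K\supseteq\C$ a field. Let
$\MM_S$ be the super vector space over $K$ of multilinear maps
$W^S\to K$. Forms in disjoint sets of variables have a product
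$\otimes$. Let $\DD_S\subseteq\MM_S$ be spanned by the products of two
forms in nonempty sets of variables. A {\it slice on $B$} of a form is
obtained by substituting vectors for all variables outside $B$.

Consider subspaces $V_S\subseteq\MM_S$, with $V_\emptyset=K$, closed
under products and slices. Put $D_S=V_S\cap\DD_S$. For each
$S\neq\emptyset$ choose any basis $G_S$ of a complement of $D_S$ in
$V_S$, and call its elements {\it generators}. A {\it monomial} on $S$
is a product $\bigotimes_{B\in\pi}g_B$, where $\pi$ is a partition of
$S$ and $g_B\in G_B$. It {\it splits} a set if this set is not
contained in a block of $\pi$.

\begin{lemma}\label{LEM:MONO}
The monomials on $S$ form a basis of $V_S$. There are linear
projections $\MM_S\to V_S$ that respect products.
\end{lemma}

\begin{proof}
Extend $G_S$ to a basis $G'_S$ of a complement of $\DD_S$ in $\MM_S$.
By induction, the monomials in these larger sets span $\MM_S$. If a
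monomial splits $B$, then its slices on $B$ lie in $\DD_B$.

Suppose that these monomials satisfy a nontrivial linear relation, with
$|S|$ minimal. Let $B$ be a largest block occurring in it. The relation
has the form $\sum_{g\in G'_B}g\otimes c_g+\dots=0$, where the omitted
terms split $B$. Taking slices on $B$ modulo $\DD_B$, we see that every
$c_g$ is the zero form. This contradicts minimality. So we have a basis
of $\MM_S$.

Now expand $x\in V_S$ in this basis. Suppose that a factor from some
$G'_B\setminus G_B$ occurs, and take $B$ largest. Write
$x=\sum_{g\in G'_B\setminus G_B}g\otimes c_g+\dots$. Each omitted term
splits $B$, or has a factor from $G_{B'}$ with $B'\supseteq B$. So its
slices on $B$ lie in $V_B+\DD_B$, as do those of $x$. Again every
$c_g=0$, a contradiction. For the projections, send every monomial with
a factor in some $G'_B\setminus G_B$ to $0$.
\end{proof}

In particular, $D_S$ is spanned by the monomials with at least two
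blocks.

\section{Results and proofs}

\subsection{The growth rates}

\begin{theorem}\label{THM:MAIN}
Let $f$ be a multiplicative graph parameter that is nonzero on some
nonempty graph. Then exactly one of the following holds.

\smallskip

{\rm(1)} $r(f,n)^{1/n}\to q$ for a positive integer $q$, and $f$ is the
partition function of an algebra model of dimension $q$.

\smallskip

{\rm(2)} There are integers $k\ge2$ and $q\ge1$ such that
\begin{equation}\label{EQ:RATE}
r(f,n)^{1/n}\sim\Bigl(\frac{q}{(k-1)!}\Bigr)^{1/k}
\Bigl(\frac n\e\Bigr)^{1-1/k}\qquad(n\to\infty).
\end{equation}

{\rm(3)} $r(f,n)\ge\bigl(\frac{n}{3\ln n}\bigr)^n$ for all large $n$
(the rank may be infinite).
\end{theorem}

By \eqref{EQ:EASY}, the partition function of every algebra model (if
nonzero on some nonempty graph) is of type (1), and $q$ is the least
dimension of a model for it.

\begin{remark}
Every $k$ occurs in (2). Let $f(F)=1$ if each component of $F$ is the
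path on $k$ nodes with all edges doubled, and $f(F)=0$ otherwise. A
nonzero row of $M(f,n)$ is determined by a partition of $[n]$ into
blocks of size at most $k$, and boundedly many choices for each block.
On the other hand, take a partition into blocks of size exactly $k$,
and join each block by a path in increasing order. These graphs index
an identity submatrix. Hence $r(f,n)=n^{(1-1/k+o(1))n}$.
\end{remark}

\begin{remark}
The constant $3$ in (3) cannot be replaced by a number smaller than
$\e$. Let $f$ be the chromatic polynomial at a non-integer $x$. Then
\[
f(FF')=\sum_\pi x(x-1)\cdots(x-|\pi|+1)\,c_\pi(F)c_\pi(F'),
\]
where $\pi$ runs over the partitions of $[n]$, and $c_\pi$ is the
polynomial that counts the proper extensions of a coloring of the
labeled nodes with classes $\pi$. The $c_\pi$ form a triangular matrix
on the complete multipartite graphs on $[n]$. So $r(f,n)$ is the Bell
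number, whose $n$-th root is asymptotic to $n/(\e\ln n)$. We have not
determined whether $3$ can be replaced by $\e+o(1)$, and we make no
claim about the structure of general parameters of type (3).
\end{remark}

The theorem will follow from the next proposition.

\begin{prop}\label{PROP:Q}
Let $f$ be as in Theorem \ref{THM:MAIN}, with all $r(f,n)$ finite. Then
there are integers $q_1\ge1$ and $q_2,q_3,\ldots\ge0$ with the
following properties.

\smallskip

{\rm(a)} $r(f,n)\le\sum_\pi\prod_{B\in\pi}q_{|B|}$, where $\pi$ runs
over the partitions of $[n]$.

\smallskip

{\rm(b)} If $q_m\ge1$ and $n=2\ell m$, then
\[
r(f,n)\ge\frac{n!}{m!^{2\ell}(2\ell)!}\,
\max\bigl\{1,\ q_m^{2\ell}(\ell+1)^{-q_m^2}\bigr\}.
\]

{\rm(c)} If $a\ge1$ is an integer and $q_m=0$ for $a<m\le2a$, then
$q_m=0$ for all $m>a$.

\smallskip

{\rm(d)} If $q_m=0$ for all $m\ge2$, then $f$ has an algebra model of
dimension $q_1$.
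\end{prop}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
The three types clearly exclude each other. We have $r(f,1)\ge1$, so
$r(f,n)$ is nondecreasing by \eqref{EQ:INJ}. If some rank is infinite,
then (3) holds. So we may apply Proposition \ref{PROP:Q}.

Suppose that there is a largest $k$ with $q_k\ge1$, and put $q=q_k$. By
(a) and the exponential formula,
\[
r(f,n)\le n!\,t^{-n}\exp\Bigl(\sum_{m\le k}q_mt^m/m!\Bigr)
\qquad(t>0).
\]
For $t=(n(k-1)!/q)^{1/k}$ the sum is $n/k+o(n)$, which gives the upper
bound in \eqref{EQ:RATE}. The lower bound follows from (b) with $m=k$,
Stirling's formula and monotonicity. So (2) holds if $k\ge2$. If $k=1$,
then (1) holds by (d).

Otherwise, by (c), for each large $n$ there is an $m=\gamma\ln n$ with
$q_m\ge1$ and $0.7\le\gamma\le1.4+o(1)$. Apply (b) with
$\ell=\lfloor n/2m\rfloor$. This gives
\[
r(f,n)^{1/n}\ge(1-o(1))\frac{n}{m\,n^{1/m}}
=(1-o(1))\frac{n}{\gamma\e^{1/\gamma}\ln n}.
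\]
The function $\gamma\e^{1/\gamma}$ is convex, and it is less than
$2.93$ at $0.7$ and at $1.4$. So (3) holds.
\end{proof}

The next four subsections prove Proposition \ref{PROP:Q}. In them, all
spaces $R_S$ are finite dimensional.

\subsection{Quantum graphs as multilinear forms}

Let $W$ be a complex super vector space with a fixed basis of countably
many even and countably many odd vectors. Define
\[
\VV_S=\bigoplus_{t\ge0}R_{S\sqcup[t]}\otimes_{\Sy_t}W^{\otimes t},
\qquad \RR=\VV_\emptyset.
\]
Thus $\VV_S$ is spanned by the symbols $u[w]$, obtained from
$u\in R_{S\sqcup T}$ by substituting a list $w\in W^T$ for the labels
in $T$. The spaces $R_S$ are regarded as even. The product $\otimes$
makes $\RR$ a commutative superalgebra, and the operations extend to
the $\RR$-modules $\VV_S$, linearly over $\RR$ in each argument. An
element $v\in\VV_S$ has {\it values} $v[w]\in\RR$ for $w\in W^S$.

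The part of $\VV_S$ in which each basis vector occurs a prescribed
number of times can be identified with a subspace of $R_{S\sqcup[t]}$.
This subspace consists of the elements that are symmetric in the labels
receiving the same even vector, and antisymmetric in those receiving
the same odd vector. Together with \eqref{EQ:INJ}, this gives two
facts.

\smallskip

(F1) Let $0\ne v\in\VV_S$, and let $w$ be a list of basis vectors not
occurring in $v$. If $v$ has the symmetries just described with respect
to $w$, then $v[w]\ne0$. In particular, $v$ is determined by its
values.

\smallskip

(F2) If $v,v'\ne0$ have no basis vector in common, then
$v\otimes v'\ne0$.

\smallskip

A {\it polarization} is the action of a matrix unit of
$\mathfrak{gl}(W)$: it replaces one occurrence of a given basis vector
by a given basis vector, and sums over the occurrences. Polarizations
kill $R_S\subseteq\VV_S$, and satisfy the Leibniz rule with respect to
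all operations. Let $\nil$ be the ideal of nilpotent elements of $\RR$.
It contains all odd elements.

\begin{lemma}\label{LEM:NIL}
If all values of $v\in\VV_S$ lie in $\nil$, then $v^{\otimes n}=0$ for
some $n$.
\end{lemma}

\begin{proof}
If $n>(m-1)^2$, then every Young diagram with $n$ boxes has a row or a
column of length at least $m$. Hence in any $\Sy_n$-module, the common
kernel of the symmetrizers and antisymmetrizers of all $m$-subsets of
$[n]$, being a submodule, is zero.

Suppose that $v^{\otimes n}\ne0$ for all $n$. Fix $m$, and let $n$ be
large. The labels of $v^{\otimes n}$ form the set $S\times[n]$. Treat
the elements $s_1,s_2,\dots$ of $S$ in turn. By the previous paragraph,
we find sets $[n]\supseteq J_1\supseteq J_2\supseteq\dots$, the last of
size $m$, such that symmetrizing or antisymmetrizing each
$\{s_i\}\times J_i$ leaves $v^{\otimes n}$ nonzero. The same is then
true with the last set in place of every $J_i$. So $v^{\otimes m}$
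stays nonzero when each $\{s\}\times[m]$ is symmetrized or
antisymmetrized, for a suitable pattern of choices.

One pattern works for infinitely many $m$. Choose distinct new basis
vectors $w_s$, even or odd according to this pattern. By (F1),
$v[w]^m\ne0$ for all these $m$, a contradiction.
\end{proof}

\begin{lemma}\label{LEM:PRIME}
{\rm(a)} For every $0\ne h\in\RR$ there is a product $\Delta$ of
polarizations (possibly empty) with $\Delta h\notin\nil$.
{\rm(b)} The ideal $\nil$ is prime.
\end{lemma}

\begin{proof}
(a) By (S2), the span of all $\Delta h$ contains all values of some
nonzero $u\in R_T$. By \eqref{EQ:INJ} and Lemma \ref{LEM:NIL}, one of
them is not nilpotent.

(b) Let $a,b\notin\nil$ be even, with $ab\in\nil$. An even polarization
$\partial$ is a derivation, so it preserves $\nil$ (the characteristic
is $0$). Therefore
\[
(a\,\partial b)^2=a\,\partial b\,\partial(ab)-ab\,\partial a\,\partial b
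\in\nil.
\]
So $\{c:ac\in\nil\}$ is invariant under even polarizations, and hence
under parity preserving renaming of basis vectors. Thus $ab'\in\nil$,
where $b'$ is a copy of $b$ having no basis vector in common with $a$.
This contradicts (F2).
\end{proof}

Let $K$ be the field of fractions of $\RR/\nil$. Reducing the values of
$v\in\VV_S$ modulo $\nil$, we get a multilinear form
$\bar v:W^S\to K$. Let $V_S$ be the $K$-span of these forms. The spaces
$V_S$ are closed under products and slices, so Section \ref{SEC:FORMS}
applies to them.

For $0\ne h\in\RR$, let $\Delta_h$ be a shortest product as in Lemma
\ref{LEM:PRIME}(a). By the Leibniz rule and minimality,
\begin{equation}\label{EQ:LEIB}
\overline{\Delta_h(hv)}=\overline{\Delta_hh}\cdot\bar v
\qquad(v\in\VV_S).
\end{equation}

\begin{lemma}\label{LEM:TORS}
We have $\bar v=0$ if and only if $hv=0$ for some nonzero $h\in\RR$.
\end{lemma}

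\begin{proof}
The ``if'' part follows from \eqref{EQ:LEIB}. If $\bar v=0$, then by
Lemma \ref{LEM:NIL} the values of $v$ generate a nilpotent ideal $J$.
Take $h\neq0$ in the last nonzero term of the sequence
$\RR,J,J^2,\dots$. All values of $hv$ vanish, so $hv=0$.
\end{proof}

It follows that all operations are well defined on the spaces $V_S$,
and are $K$-linear in each argument. In particular we have a pairing
$V_S\times V_S\to K$. Pairing with a dual basis shows that
$K\otimes R_S\to V_S$ is injective, and we regard $R_S$ as a subset of
$V_S$.

Call a subspace of $V_S$ {\it definable} if it is spanned by all slices
on $S$ of some collection of elements $u\in R_{S\sqcup T}$ (where $T$
may vary). By (S2), these are exactly the spans of the reductions of
polarization invariant $\RR$-submodules of $\VV_S$. The space $V_S$ is
definable, and so is $Ku$ for $u\in R_S$. Sums of definable subspaces
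are definable. The results of an operation applied to definable
subspaces span a definable subspace. The next lemma adds intersections
and preimages.

\begin{lemma}\label{LEM:PRE}
Let $\phi:V_S\to V_{S'}$ be a complex linear combination of operations
whose other arguments are fixed elements of the spaces $R_T$. If
$L\subseteq V_S$ and $L'\subseteq V_{S'}$ are definable, then so is
$L\cap\phi^{-1}(L')$.
\end{lemma}

\begin{proof}
Let $\LL$ and $\LL'$ be invariant submodules giving $L$ and $L'$. The
map $\phi$ is also defined on $\VV_S$, where it commutes with
polarizations. So $\LL\cap\phi^{-1}(\LL')$ is an invariant submodule,
whose reduction lies in $L\cap\phi^{-1}(L')$.

Conversely, let $x\in L\cap\phi^{-1}(L')$. After scaling, $x=\bar v$
and $\phi(x)=\bar v'$ with $v\in\LL$ and $v'\in\LL'$. By Lemma
\ref{LEM:TORS}, $h\phi(v)=hv'$ for some $h\ne0$. Then $\Delta_h(hv)$
lies in $\LL\cap\phi^{-1}(\LL')$, and by \eqref{EQ:LEIB} it reduces to
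a nonzero multiple of $x$.
\end{proof}

\subsection{The finite part}

Let $X_S$ be the sum of all finite dimensional definable subspaces of
$V_S$. Then $R_S\subseteq X_S$, and the family of the spaces $X_S$ is
closed under all operations.

Call $u\in R_{S\sqcup T}$ {\it thin} if it has finite rank as a
bilinear form on $W^{\otimes S}\times W^{\otimes T}$. Then
$u=\sum_il_i\otimes t_i$, where the $l_i$ and the $t_i$ are bases of
the spans of its slices on $S$ and on $T$. So $u\in X_S\otimes X_T$.

Let $S'$ be a copy of $S$. Contraction makes $R_{S\sqcup S'}$ an
associative algebra, possibly without identity. It acts on $V_S$, and
on the labels $S$ of $V_{S\sqcup T}$. Interchanging $S$ and $S'$ is an
anti-automorphism $z\mapsto z^\T$, and $z^\T$ is adjoint to $z$. The
thin elements form a two-sided ideal $I_S$, invariant under
transposition, and they act as operators of finite rank.

Let $u=\sum_il_i\otimes t_i$ be thin, and let $y\in R_{S\sqcup T}$.
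Contracting $u$ and $y$ along $T$ only, we get an element
$u\circ_Ty\in I_S$, which acts as
$v\mapsto\sum_il_i\langle t_i,y\circ v\rangle$. Its supertrace is
therefore
\begin{equation}\label{EQ:TRACE}
{\rm str}(u\circ_Ty)=\sum_i\langle l_i\otimes t_i,y\rangle
=\langle u,y\rangle.
\end{equation}

\begin{lemma}\label{LEM:PROJ}
{\rm(a)} The algebra $I_S$ is semisimple and acts faithfully on $V_S$.

{\rm(b)} Every finite dimensional definable subspace $L\subseteq V_S$
equals $eV_S$ for an idempotent $e\in I_S\cap(L\otimes V_{S'})$.

{\rm(c)} The identity $p_S$ of $I_S$ is self-adjoint and fixes every
thin element of $R_{S\sqcup T}$. We have $X_S=p_SV_S$, so $X_S$ is
finite dimensional.
\end{lemma}

\begin{proof}
(a) Suppose that $z\in I_S$ lies in the radical or acts as zero. Then
$zy$ acts nilpotently for every $y\in R_{S\sqcup S'}$, so it has
supertrace $0$. By \eqref{EQ:TRACE} and the nondegeneracy of the
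pairing, $z=0$.

(b) The right ideal $I_S\cap(L\otimes V_{S'})$ equals $eI_S$ for an
idempotent $e$, and $eV_S\subseteq L$. Let $u\in R_{S\sqcup T}$ have
its slices on $S$ in $L$. For every $y$ we have $u\circ_Ty\in eI_S$,
and so $(u-eu)\circ_Ty=0$. By \eqref{EQ:TRACE}, $u=eu$. So the slices
of $u$ lie in $eV_S$. Such slices span $L$.

(c) Transposition fixes the identity. The rest follows from (b) and its
proof, since $p_Se=e$, and $p_SV_S$ is definable and finite
dimensional.
\end{proof}

By Lemmas \ref{LEM:PRE} and \ref{LEM:PROJ}, for $S\ne\emptyset$ we have
$X_S\cap D_S=e'_SV_S$ with an idempotent $e'_S$ as in part (b). Put
\[
e_S=p_S-e'_S,\qquad U_S=e_SV_S,\qquad q_m=\dim_KU_{[m]}.
\]
We make these choices for $S=[m]$, and transfer them to other sets by
fixed bijections. Then $U_S$ is a complement of $X_S\cap D_S$ in $X_S$,
and $q_1\ge r(f,1)\ge1$. Choose the generators $G_S$ so that they
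include a basis of $U_S$. Call the generators lying in $X_S$ {\it
small}; they are exactly the members of this basis.

\subsection{The finite part is free}

The following proposition is the heart of the proof.

\begin{prop}\label{PROP:FREE}
The monomials in small generators form a basis of $X_S$. That is,
$X_S=\bigoplus_\pi\bigotimes_{B\in\pi}U_B$, summed over the partitions
of $S$.
\end{prop}

\begin{proof}
By Lemma \ref{LEM:MONO}, it suffices to prove that
\begin{equation}\label{EQ:FREE}
X_S\cap D_S\subseteq\sum_{\emptyset\ne A\subsetneq S}
X_A\otimes X_{S\setminus A}.
\end{equation}
We use induction on $|S|$. For $0<|C|<|S|$, define
\[
N_C=\sum_{\emptyset\ne A\subseteq C}X_A\otimes V_{C\setminus A}.
\]
This space is definable. By the induction hypothesis, it is spanned by
the monomials on $C$ that have a small factor.

\medskip

\noindent{\bf Claim 1.} {\it If $L\supseteq N_C$ is a definable
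subspace of $V_C$ and $\dim L/N_C<\infty$, then $L=N_C$.}

\smallskip

Let $u\in R_{C\sqcup T}$ have its slices on $C$ in $L$. Choose
$l_i\in L$ forming a basis modulo $N_C$, and bases of the finite
dimensional spaces $X_A$ $(\emptyset\ne A\subseteq C)$. Expressing the
slices of $u$ at lists of basis vectors in these terms, we get a finite
sum
\begin{equation}\label{EQ:U}
u=\sum_il_i\otimes t_i+\sum_jx_j\otimes c_j,\qquad x_j\in X_{A_j},
\end{equation}
with some multilinear forms $t_i$ and $c_j$. Applying the projection of
Lemma \ref{LEM:MONO}, we may assume that $t_i\in V_T$ and
$c_j\in V_{(C\setminus A_j)\sqcup T}$.

Let $y\in R_{C\sqcup T}$ satisfy $p_Ay=0$ for all nonempty
$A\subseteq C$. As $p_A$ is self-adjoint and fixes $X_A$, the
contraction of $y$ with any element of $X_A$ is zero. So the map
$v\mapsto y\circ v$ from $V_C$ to $V_T$ kills $N_C$. It therefore maps
$L$ onto a finite dimensional definable subspace, and
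$y\circ l_i\in X_T$. By \eqref{EQ:U},
\[
\langle u,y\rangle=\sum_i\pm\langle t_i,y\circ l_i\rangle
=\sum_i\pm\langle p_Tt_i,y\circ l_i\rangle=\langle p_Tu,y\rangle.
\]
But $p_Tu$ is thin, so it is fixed by $p_C$, while $p_Cy=0$. Hence
$\langle u,y\rangle=0$. The pairing on $R_{C\sqcup T}$ is
nondegenerate, so we conclude that $u\in\sum_Ap_AR_{C\sqcup T}$. Thus
the slices of $u$ on $C$ lie in $N_C$, which proves the claim.

\medskip

\noindent{\bf Claim 2.} {\it
$X_S\cap D_S\subseteq\sum_{\emptyset\ne A\subsetneq S}
X_A\otimes V_{S\setminus A}$.}

\smallskip

Put $u=e'_S$ and $T=S'$. Then $u\in(X_S\cap D_S)\otimes V_T$, and its
slices on $S$ span $X_S\cap D_S$. In the expansion of $u$ into
monomials, every block is a proper subset of $S$ or a subset of $T$. We
must show that every monomial has a small factor on a subset of $S$.

Suppose not. Among the monomials without such a factor, choose a block
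$B\subset S$ of largest size, and put $C=S\setminus B$. Then
\[
u=\sum_ja_j\otimes r_j+u',
\]
where
\begin{itemize}
\item the $a_j$ are distinct monomials on $B\sqcup T$, each having a
factor on the block $B$ that is not small;
\item the $r_j\in V_C$ are nonzero combinations of monomials without
small factors, and there is at least one of them;
\item each monomial of $u'$ splits $B$, or has a small factor on a
proper subset of $S$.
\end{itemize}
Let $L$ be spanned by $N_C$ and the $r_j$. Then
$0<\dim L/N_C<\infty$. We show that $L$ is definable, contradicting
Claim 1.

Take $n$ and $\epsilon$ from Lemma \ref{LEM:TEST}, applied to
$L/N_C\subseteq V_C/N_C$. Take disjoint copies $B_i,T_i$ $(i<n)$ and
$C_i$ $(i\le n)$ of our sets, and let $\Omega$ be their union. Define
\[
\phi:V_C\to V_\Omega,\qquad
\phi(v)=\epsilon\bigl(u^{\otimes(n-1)}\otimes v\bigr),
\]
where $\Sy_n$ permutes the sets $C_i$. Let $Z\subseteq V_\Omega$ be the
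sum of
\begin{itemize}
\item the spaces $V_A\otimes V_{\Omega\setminus A}$ for which some
$B_i$ meets both $A$ and $\Omega\setminus A$;
\item the spaces $X_A\otimes V_{\Omega\setminus A}$ for which
$0<|A|<|S|$ and $A$ meets no $T_i$.
\end{itemize}
This space is definable and $\Sy_n$-invariant, and it does not depend
on the choice of generators. So we may take the generators on subsets
of the $B_i$, $T_i$ and $C_i$ to be copies of the original ones. By the
induction hypothesis, $Z$ is spanned by the monomials that split some
$B_i$, or have a small factor on a set $A$ of the second kind.

In computing $\phi(v)$ modulo $Z$, we may therefore drop $u'$, and read
the $r_j$ and $v$ modulo $N_C$. The products of
$a_{j_1}\otimes\dots\otimes a_{j_{n-1}}$ with monomials without small
factors on $C_1,\dots,C_n$ are distinct monomials outside $Z$. Hence
$\phi(v)\in Z$ if and only if
\[
\epsilon(r_{j_1}\otimes\dots\otimes r_{j_{n-1}}\otimes v)=0
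\quad\text{in }(V_C/N_C)^{\otimes n}
\]
for all $j_1,\dots,j_{n-1}$. By Lemma \ref{LEM:TEST}, this means that
$v\in L$. So $L=\phi^{-1}(Z)$ is definable by Lemma \ref{LEM:PRE}, and
Claim 2 is proved.

\medskip

Finally, let $x\in X_A$ and $v\in V_{S\setminus A}$. The contraction of
an element of $X_S$ with $x$ lies in $X_{S\setminus A}$. Hence
$x\otimes(v-p_{S\setminus A}v)$ is orthogonal to $X_S$, and so it is
killed by $p_S\in X_S\otimes X_{S'}$. Thus
$p_S(x\otimes v)=x\otimes p_{S\setminus A}v$. Applying $p_S$ to Claim 2
gives \eqref{EQ:FREE}.
\end{proof}

\subsection{Counting}

The small generators need not be combinations of labeled graphs. To
obtain lower bounds on the ranks, we use them in pairs.

\begin{lemma}\label{LEM:OMEGA}
There is an element $\omega_S\in R_{S\sqcup S'}$ that is a
nondegenerate tensor in $U_S\otimes U_{S'}$.
\end{lemma}

\begin{proof}
The algebra $I_S$ is a product of complex matrix algebras. For an
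idempotent $e$, let $\rho(e)$ be the list of the ranks of its
components. Write $e\sim e'$ if $e=ab$ and $e'=ba$ for some
$a\in eI_Se'$ and $b\in e'I_Se$. This is equivalent to
$\rho(e)=\rho(e')$. We show by induction that $e_S\sim e_S^\T$.

For a partition $\pi$ of $S$, put
$e_\pi=\bigotimes_{B\in\pi}e_B\in I_S$. Proposition \ref{PROP:FREE}
says that $X_S=\bigoplus_\pi e_\pi X_S$. Since $I_S$ acts faithfully on
$X_S$, comparing dimensions in each isotypic component gives
$\sum_\pi\rho(e_\pi)=\rho(p_S)$. Transposition permutes the matrix
algebras, preserves ranks and fixes $p_S$, so
$\sum_\pi\rho(e_\pi^\T)=\rho(p_S)$ as well. If $\pi$ has at least two
blocks, then $e_\pi\sim e_\pi^\T$ by induction. Cancelling these terms,
we get $e_S\sim e_S^\T$.

So there is an $\omega_S\in e_SI_Se_S^\T$ with $\omega_Sb=e_S$ for some
$b$. The first property says that $\omega_S\in U_S\otimes U_{S'}$, and
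the second that its slices span $U_S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:Q}]
(a) The space $K\otimes R_{[n]}$ embeds into $X_{[n]}$. Apply
Proposition \ref{PROP:FREE}.

(b) Put $U=U_{[m]}$. Fix a partition $\pi$ of $[n]$ into $2\ell$ blocks
of size $m$, and call $\ell$ of them left and the others right. For
every matching between left and right blocks, the product of $\ell$
copies of $\omega_{[m]}$ lies both in $R_{[n]}$ and in
$\bigotimes_{B\in\pi}U_B$. Using $\omega_{[m]}$ to identify $U$ with
its dual, these products become the permutation operators on
$U^{\otimes\ell}$.

Let $d\ge1$ be the dimension of the semisimple algebra that they span.
Its commutant is the $\ell$-th super symmetric power of
${\rm End}\,U$, which has dimension at most $(\ell+1)^{q_m^2}$. By the
double commutant theorem and the Cauchy--Schwarz inequality, the
product of the two dimensions is at least
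$(\dim U^{\otimes\ell})^2$. So $d\ge q_m^{2\ell}(\ell+1)^{-q_m^2}$. The
spaces belonging to the $n!/(m!^{2\ell}(2\ell)!)$ partitions $\pi$ are
independent, and (b) follows.

(c) Let $Y_S\subseteq X_S$ be spanned by the monomials in small
generators whose blocks have size at most $a$. By assumption,
$Y_S=X_S$ for $|S|\le2a$. Adding an edge between two labeled nodes, or
removing a label, affects at most two factors of a monomial. So these
operations preserve the family of the spaces $Y_S$. Every labeled graph
is obtained by such steps from an edgeless graph with all nodes
labeled, and the latter is a product of elements of spaces $X_{\{i\}}$.
Hence $R_S\subseteq Y_S$ for all $S$. For $m>a$, this forces
$\omega_{[m]}=0$, and so $q_m=0$.

(d) Put $\AA=X_{\{1\}}$. The product of labeled graphs makes each $X_S$
a commutative unital superalgebra over $K$. By Proposition
\ref{PROP:FREE}, the natural homomorphism $\AA^{\otimes S}\to X_S$ is
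an isomorphism. Let $\tau:\AA\to K$ be the removal of the label, and
let $\beta\in X_{\{1,2\}}=\AA\otimes\AA$ be the single edge. A graph
$F$ with all its nodes labeled corresponds to $\prod\beta_{ij}$, and
removing all labels gives $f(F)$. So \eqref{EQ:MODEL} holds over $K$.

In a homogeneous basis of $\AA$, the structure constants and the
coordinates of $1$, $\tau$ and $\beta$ generate a finitely generated
$\C$-subalgebra of $K$. By the Nullstellensatz, this subalgebra has a
$\C$-algebra homomorphism to $\C$. Applying it, we get a complex model
of dimension $q_1$ with partition function $f$.
\end{proof}

\subsection{Exact ranks in the reflection positive case}

By Theorem \ref{THM:LS}, a multiplicative, weakly reflection positive
parameter with $r(f,2)<\infty$ is of the form $\hom(.,H)$, and we may
assume that $H$ has no twins. Let $\Omega_n$ be the set of pairs
$(\varphi,\lambda)$, where $\varphi:[n]\to V(H)$, and
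$\lambda=(\lambda_{ij})_{i<j}$ is such that
$B_{\varphi(i)\varphi(j)}$ takes the value $\lambda_{ij}$ with positive
probability. The automorphisms of $H$ act on $\Omega_n$ through
$\varphi$.

\begin{theorem}\label{THM:EXACT}
If $H$ is a randomly weighted graph without twins, then
$r(\hom(.,H),n)$ is the number of orbits of ${\rm Aut}(H)$ on
$\Omega_n$.
\end{theorem}

For deterministic edgeweights this is the theorem of \cite{L}. The
function $\delta$ below plays the role of a contractor in the sense of
\cite{LS2}.

\begin{proof}
Let $F$ be an $[n]$-labeled graph. Define $h_F(\varphi)$ by the sum
defining $\hom(F,H)$, restricted to the extensions of $\varphi$,
omitting the weights of the labeled nodes and of the edges between
them. Put
$\hat h_F(\varphi,\lambda)=h_F(\varphi)\prod_{i<j}\lambda_{ij}^{F_{ij}}$.
Then $\hat h_{FF'}=\hat h_F\hat h_{F'}$, and $\hom(FF',H)$ is the inner
product of $\hat h_F$ and $\hat h_{F'}$ with respect to positive
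weights on $\Omega_n$. So the rank is the dimension of the unital
algebra of functions spanned by the $\hat h_F$. This dimension is the
number of classes of points that the algebra does not separate.

The functions $\hat h_F$ are constant on orbits, and they include the
coordinates $\lambda_{ij}$. Let $\HH_n$ be the real algebra spanned by
the $h_F$ for which the labeled nodes of $F$ are nonadjacent. It
remains to show that $\HH_n$ separates the orbits of maps $\varphi$.
Summing out a variable with the weights $\alpha$ maps $\HH_{n+1}$ into
$\HH_n$. In particular, $\HH_2$ is closed under the product
$(g*g')(u,v)=\sum_w\alpha_wg(u,w)g'(w,v)$, whose identity is
$\delta(u,v)={\bf 1}_{u=v}/\alpha_u$.

Join both labeled nodes to the $i$-th of $t$ unlabeled nodes by $m_i$
edges. This gives a positive semidefinite kernel in $\HH_2$, whose
range is spanned by the functions $\prod_i\beta_{m_i}(\cdot,w_i)$. As
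$H$ has no twins, these functions, for all $t\ge0$ and all $m_i$, span
$\R^{V(H)}$. So $\HH_2$ contains a positive definite kernel, and by the
Cayley--Hamilton theorem it contains $\delta$.

It follows that $\beta_m=\delta*\beta_m*\delta\in\HH_2$. For
$g\in\HH_2$, the function $g(u,u)=\sum_w\alpha_w\delta(u,w)g(u,w)$ lies
in $\HH_1$. So the values of the functions in $\HH_n$ at $\varphi$
determine which of the nodes $\varphi(i)$ coincide, their nodeweights,
and all distributions $B_{\varphi(i)\varphi(j)}$, including those with
$i=j$. Hence if $\varphi$ is surjective, then $\HH_n$ contains the
indicator function of its orbit.

An arbitrary $\varphi$ extends to a surjective map on a larger set of
labels. Summing out the new variables in the indicator of the orbit of
this extension, we get a function in $\HH_n$ whose support is the orbit
of $\varphi$.
\end{proof}

\end{document}
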